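\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dfc}{def}

\newtheorem{headthm}{Theorem}
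\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Which numbers are mixed multiplicities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\mm)$ be an arbitrary Noetherian local ring and $I_1,\ldots,I_p$ be $\mm$-primary ideals.
We determine the possible orders of magnitude of their mixed multiplicities, up to a common factor.
The mixed multiplicities are log-convex on the whole simplex of types up to a polylogarithmic error, which cannot be removed in general, and every log-convex function occurs up to a bounded error.
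The proof rests on a sharp valuative lower bound for the Hilbert--Samuel multiplicity, which also extends the inequalities of Teissier and Rees--Sharp.
In dimension two we obtain an exact answer, namely the cone of completely positive matrices.
Finally, we list all cases in which the Hodge-type inequalities are the only constraints, and we apply the results to multidegrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of dimension $d\ge 2$ and $I_1,\ldots,I_p$ be $\mm$-primary ideals.
Let $\Delta=\{\bn\in\NN^p\mid n_1+\cdots+n_p=d\}$.
The \emph{mixed multiplicities} $e_\bn=e_\bn(I_1,\ldots,I_p)$ are defined by expanding the Hilbert--Samuel multiplicity of a product:
$$
e\big(I_1^{t_1}\cdots I_p^{t_p}\big)\;=\;\sum_{\bn\in\Delta}\frac{d!}{n_1!\cdots n_p!}\,e_\bn\,t_1^{n_1}\cdots t_p^{n_p}.
$$
Geometrically, $e_\bn$ is the intersection multiplicity of $d$ general hypersurfaces, $n_i$ of which are taken from $I_i$.
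These numbers are thus the local counterpart of the multidegrees of a multiprojective variety.

\medskip

Much is known about the shape of multidegrees.
Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ} proved that the positive multidegrees of an irreducible variety are indexed by a discrete polymatroid.
Multidegrees are log-concave up to a bounded factor \cite{Gurvits}, and on a logarithmic scale they become M-concave \cite{BH}.
The corresponding realization problems go back to Heine \cite{Heine} and Shephard \cite{Shephard} for convex bodies and to Huh \cite{Huh12} for varieties; see \cite{HuhVol} for a survey and \cite{HMWX} for recent inequalities.

On the local side, the basic constraints are the inequalities
\begin{equation}\label{eq_TRS}
e_\bn^2\;\le\; e_{\bn+\ee_i-\ee_j}\,e_{\bn-\ee_i+\ee_j}
\end{equation}
of Teissier \cite{Teissier73,Teissier77} and Rees--Sharp \cite{ReesSharp} (see also \cite{KK}), together with the semidefiniteness statement from which they come.
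They give log-convexity along the directions $\ee_i-\ee_j$.
For $p\ge3$ and $d \ge 3$, this leaves room for a failure of log-convexity by a fixed power of the ratios between the numbers involved.

\medskip

Since every $e_\bn$ is positive, the local version of the problem solved in \cite{CCLMZ} concerns size rather than vanishing.
\begin{itemize}
\item \emph{Up to a common factor, which functions on $\Delta$ are the mixed multiplicities of $p$ ideals?}
\end{itemize}
Our main result answers this question on a logarithmic scale, for all $d$ and $p$ and with no hypothesis on the ring.
For $\bn\in\Delta$ we set
$$
\Lambda_\bn\;:=\;\frac{e(I_1)^{n_1/d}\cdots e(I_p)^{n_p/d}}{e_\bn}\;\ge\;1 .
$$

\begin{headthm}[Theorem \ref{thm_convex}, Corollary \ref{cor_converse}, Corollary \ref{cor_trop}]\label{thmA}
The following statements hold.
\begin{enumerate}[\rm (a)]
\item Let $R$ be any Noetherian local ring of dimension $d\ge2$.
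If $\bn=\lambda_1\bm_1+\cdots+\lambda_r\bm_r$ is a convex combination of points of $\Delta$ and $\bn\in\Delta$, then
$$
e_\bn\;\le\;6\,\big(3d\log(2d\Lambda_\bn)\big)^{d-1}\;e_{\bm_1}^{\lambda_1}\cdots e_{\bm_r}^{\lambda_r}.
$$
\item Let $\kk$ be an infinite field and $\varphi:\Delta\to\RR$ be convex.
There are $\mm$-primary ideals $I_1,\ldots,I_p\subset\kk[[x_1,\ldots,x_d]]$ and a number $c\in\RR$ such that
$$
\varphi(\bn)\;\le\;\log e_\bn-c\;\le\;\varphi(\bn)+\log(2|\Delta|)\qquad\text{for all }\bn\in\Delta.
$$
\end{enumerate}
Consequently, the logarithmic limits of mixed multiplicities {\rm(}Definition \ref{def_limit}{\rm)} are precisely the convex functions on $\Delta$.
\end{headthm}

There are two differences with the global theory.
First, no matroidal structure survives, and the answer is the same in every characteristic.
Second, the logarithm in (a) cannot be replaced by a constant: for even $d\ge4$ its exponent must be at least $d/2-1$, already for monomial ideals (Proposition \ref{prop_log}).

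\medskip

The key to Theorem \ref{thmA} is to expand elements of $R$ in Taylor series along a generic complete intersection curve.
This gives a lower bound for the multiplicity of an arbitrary $\mm$-primary ideal to which all branches of the curve contribute additively (Theorem \ref{thm_key}).
The same bound yields inequalities with no error term.
Below, $e(\cdot,\ldots,\cdot)$ is the mixed multiplicity of $d$ ideals and $C^{[c]}$ stands for $c$ copies of $C$.

\begin{headthm}[Corollary \ref{cor_sharp}]\label{thmB}
Let $2\le c\le d$, let $A_1,\ldots,A_{c-1},C$ be $\mm$-primary ideals, and let $\mathbf J$ be a list of $d-c$ further $\mm$-primary ideals.
Then
$$
e(A_1,\ldots,A_{c-1},C,\mathbf J)^c\;\le\;e\big(C^{[c]},\mathbf J\big)\prod_{i=1}^{c-1}e(A_1,\ldots,A_{c-1},A_i,\mathbf J).
$$
\end{headthm}

Equality holds when $A_1=\cdots=A_{c-1}=C$.
The case $c=2$ is \eqref{eq_TRS}, and Example \ref{ex_intro} shows that the case $c=3$ does not follow from it.

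\medskip

When only two of the $d$ arguments vary, we can give an exact answer.
Recall that a real symmetric matrix is \emph{completely positive} if it is a sum of matrices $\ell\ell^{\mathsf T}$ with $\ell\in\RR_{\ge0}^p$.
Let $\MM^d_p\subset\RR^\Delta$ be the closure of the set of positive multiples of all the functions $\bn\mapsto e_\bn(I_1,\ldots,I_p)$, as the ring and the ideals vary.

\begin{headthm}[Theorem \ref{thm_cp}]\label{thmC}
For every list $\mathbf J$ of $d-2$ ideals that are $\mm$-primary, the matrix $\big(e(I_i,I_j,\mathbf J)\big)_{i,j}$ is completely positive.
Moreover, $\MM^2_p$ is the cone of completely positive $p\times p$ matrices.
\end{headthm}

By contrast, the Hodge index theorem is the only constraint on limits of quadratic volume polynomials (see \cite{HuhVol}).
To describe the local analogue of that constraint, let $\HH^d_p$ be the cone of functions $\varepsilon:\Delta\to\RR_{\ge0}$ such that the matrix $(\varepsilon_{\bk+\ee_i+\ee_j})_{i,j}$ is positive semidefinite for each $\bk\in\NN^p$ with $k_1+\cdots+k_p=d-2$.

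\begin{headthm}[Theorem \ref{thm_classification}]\label{thmD}
We have $\MM^d_p\subseteq\HH^d_p$.
Equality holds if and only if $p\le 2$, or $d=2$ and $p\le4$.
\end{headthm}

We do not obtain an exact description of $\MM^d_p$ when $d\ge 3$ and $p\ge3$, nor the optimal exponent in Theorem \ref{thmA}; see Question \ref{question}.

\smallskip

The paper is organized as follows.
Section \ref{sec_prelim} fixes notation and lists the standard facts that we use.
Section \ref{sec_key} contains the valuative lower bound and Theorem \ref{thmB}.
Theorem \ref{thmA} is proved in Section \ref{sec_main} and Theorem \ref{thmC} in Section \ref{sec_cp}.
In Section \ref{sec_app} we deduce Theorem \ref{thmD} and return to multidegrees.

\smallskip

Here is a small example of what the classical inequalities miss.

\begin{example}\label{ex_intro}
Let $d=p=3$ and consider the function $\varepsilon$ given by
$$
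\begin{array}{ccccccc}
&&&\varepsilon_{003}\\
&&\varepsilon_{102}&&\varepsilon_{012}\\
&\varepsilon_{201}&&\varepsilon_{111}&&\varepsilon_{021}\\
\varepsilon_{300}&&\varepsilon_{210}&&\varepsilon_{120}&&\varepsilon_{030}
\end{array}
\;=\;
\begin{array}{ccccccc}
&&&1\\
&&5&&5\\
&50&&2&&50\\
2500&&1&&1&&2500.
\end{array}
$$
Up to the symmetry exchanging the first two indices, the matrices in the definition of $\HH^3_3$ are
$$
\begin{pmatrix}2500&1&50\\1&1&2\\50&2&5\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}50&2&5\\2&50&5\\5&5&1\end{pmatrix}.
$$
Both are positive definite, so $\varepsilon$ lies in the interior of $\HH^3_3$.
However, Theorem \ref{thmB} gives $e_{111}^3\le e_{003}\,e_{210}\,e_{120}$, which for $\varepsilon$ would read $8\le1$.
Hence $\varepsilon\notin\MM^3_3$.
\end{example}

\section{Notation and Preliminaries}\label{sec_prelim}

We write $\ee_i$ for the $i$-th unit vector, $|\bn|=n_1+\cdots+n_p$, and $\bt^\bn=t_1^{n_1}\cdots t_p^{n_p}$, with $0^0=1$.
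For $x\in\RR$ we put $x^+=\max\{x,0\}$.
Logarithms are natural.

\begin{setup}\label{setup}
Let $(R,\mm)$ be a Noetherian local ring of dimension $d\ge2$.
All ideals that appear inside a multiplicity are $\mm$-primary.
We have $e_\bn=e(I_1^{[n_1]},\ldots,I_p^{[n_p]})$.
For a finite set of variables $X$, let $R(X):=R[X]_{\mm R[X]}$.
\end{setup}

\subsection{Mixed multiplicities}

\begin{remark}\label{rem_basic}
The following facts are standard; see \cite[Chapters 11 and 17]{HS}.
\begin{enumerate}[(i)]
\item The number $e(J_1,\ldots,J_d)$ is a positive integer. It is symmetric, it is additive with respect to products in each argument, and $e(J^{[d]})=e(J)$.
\item If each $J_i$ is contained in the integral closure of $J_i'$, then $e(J_1,\ldots,J_d)\ge e(J_1',\ldots,J_d')$.
\item Colengths and mixed multiplicities do not change upon passing to $\widehat R$ or to $R(X)$.
Moreover, $e(J_1,\ldots,J_d)=\sum_\qq\length(R_\qq)\,e(J_1,\ldots,J_d;R/\qq)$, where $\qq$ runs over the primes with $\dim(R/\qq)=d$.
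\item If elements $x_i\in J_i$ form a system of parameters, then $e(J_1,\ldots,J_d)\le e\big((x_1,\ldots,x_d)\big)$.
\item Suppose that $R/\mm$ is infinite, and fix $J$ and finitely many other ideals. There is a parameter $x\in J$ such that $e(J_1,\ldots,J_{d-1},J)=e(J_1,\ldots,J_{d-1};R/xR)$ whenever $J_1,\ldots,J_{d-1}$ are among the fixed ideals.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem_generic}
Let $J_i=(a_{i,1},\ldots,a_{i,r})$ and $f_i=\sum_hX_{i,h}\,a_{i,h}\in R(X)$ for $1\le i\le d$, where the $X_{i,h}$ are distinct variables.
We call $f_i$ a \emph{generic element} of $J_i$.
The sequence $f_1,\ldots,f_d$ is a joint reduction of $J_1R(X),\ldots,J_dR(X)$ (see \cite{ReesSally}).
In particular it is a system of parameters, and by a theorem of Rees \cite{Rees84} we have
$$
e(J_1,\ldots,J_d)=e\big((f_1,\ldots,f_d)R(X)\big).
$$
This also holds in dimension one.
\end{remark}

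By a \emph{valuation on $R$} we mean the order function $v$ of a local homomorphism $R\to W$ to a discrete valuation ring, where $\mm W\neq0$.
For an $\mm$-primary ideal $J$, the number $v(J)=\min\{v(x)\mid x\in J\}$ is a positive integer.

The next estimate is well known. We use it only to compute examples.

\begin{lemma}\label{lem_weight}
Let $R=\kk[[x_1,\ldots,x_d]]$, and let $w$ be the order function that gives $x_j$ the weight $w_j\in\QQ_{>0}$.
Then $e(J_1,\ldots,J_d)\ge w(J_1)\cdots w(J_d)/(w_1\cdots w_d)$.
\end{lemma}
\begin{proof}
We may assume that the $w_j$ are integers.
Let $T=w_1\cdots w_d$ and $Q=(x_1^{T/w_1},\ldots,x_d^{T/w_d})$.
Then $J_i^T$ lies in the integral closure of $Q^{w(J_i)}$.
Therefore
$T^d\,e(J_1,\ldots,J_d)\ge w(J_1)\cdots w(J_d)\,e(Q)$, and $e(Q)=T^d/(w_1\cdots w_d)$.
\end{proof}

\subsection{Convex functions}

A function $\varphi:\Delta\to\RR$ is \emph{convex} if $\varphi(\bn)\le\sum_k\lambda_k\varphi(\bm_k)$ whenever $\bn=\sum_k\lambda_k\bm_k$ is a convex combination in $\Delta$.
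Equivalently, $\varphi$ is a maximum of affine functions.
Since $|\bn|=d$ on $\Delta$, these affine functions can be taken to be linear.

\begin{definition}\label{def_limit}
A function $\varphi:\Delta\to\RR$ is a \emph{logarithmic limit of mixed multiplicities} if there are numbers $c_s\in\RR$ and $T_s\to\infty$ such that
$$
\varphi(\bn)=\lim_{s\to\infty}\frac{\log e^{(s)}_\bn-c_s}{T_s}\qquad\text{for all }\bn\in\Delta,
$$
where, for each $s$, the $e^{(s)}_\bn$ are the mixed multiplicities of $p$ ideals in some Noetherian local ring of dimension $d$.
\end{definition}

\section{A valuative lower bound for multiplicities}\label{sec_key}

The goal of this section is Theorem \ref{thm_key}.
We first study a generic complete intersection curve in a complete domain.

\begin{notation}\label{nota_curve}
Let $R$ be a complete local domain of dimension $d\ge 2$ with fraction field $K$.
Fix $\mm$-primary ideals $A_i=(a_{i,1},\ldots,a_{i,r})$ for $1\le i\le d-1$, with generic elements $f_i=\sum_hX_{i,h}\,a_{i,h}$.
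Set $R':=R(X)$ and $\ff:=(f_1,\ldots,f_{d-1})R'$.
\end{notation}

\begin{lemma}\label{lem_curve}
Under Notation \ref{nota_curve}, the following statements hold:
\begin{enumerate}[\rm (i)]
\item The ideal $\ff$ has a unique minimal prime $\pp$. We have $\pp\cap R=0$ and $R'_\pp=K[X]_{(f_1,\ldots,f_{d-1})}$.
\item The domain $\Gamma:=R'/\pp$ has dimension one, and $e(A_1,\ldots,A_{d-1},C)=e(C\Gamma)$ for every $\mm$-primary ideal $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be a generic element of $C$ in new variables $Z$, and let $R''=R(X,Z)$.
By Remark \ref{rem_generic}, $f_1,\ldots,f_{d-1},g$ is a system of parameters of $R''$.
Hence $\dim(R'/\ff)=\dim(R''/\ff R'')=1$.

(i) Let $\pp$ be a minimal prime of $\ff$ and $\qq=\pp\cap R$.
As $\pp\ne\mm R'$, we have $\qq\neq\mm$, so each $f_i$ has a coefficient that is a unit of $R_\qq$.
Thus $R_\qq[X]/(f_1,\ldots,f_{d-1})$ is a polynomial ring over $R_\qq$, and in particular a domain containing $R$.
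Its localization $R'_\pp/\ff R'_\pp$ is Artinian, so it is the fraction field.
It follows that $\qq=0$ and that $\pp\cap R[X]$ is the contraction of the prime ideal $(f_1,\ldots,f_{d-1})K[X]$.

(ii) The only minimal prime of $\ff R''$ is $\pp R''$, and by (i) the two ideals agree after localizing at it.
By Remark \ref{rem_generic} and Lech's associativity formula \cite{Lech},
$$
e(A_1,\ldots,A_{d-1},C)=e\big((f_1,\ldots,f_{d-1},g)R''\big)=e\big(\ff R''_{\pp R''}\big)\cdot e\big(g\,(R''/\pp R'')\big)=e\big(g\,\Gamma(Z)\big).
$$
The last number is $e(C\Gamma)$, by Remark \ref{rem_generic} applied to $\Gamma$.
\end{proof}

The ring $\Gamma$ is excellent, so its normalization $\overline\Gamma$ is a finite $\Gamma$-module and a semilocal Dedekind domain.
Let $W_1,\ldots,W_b$ be the localizations of $\overline\Gamma$ at its maximal ideals.
Let $v_1,\ldots,v_b$ be their valuations and $\delta_1,\ldots,\delta_b$ be the degrees of their residue fields over that of $\Gamma$.
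We then have
\begin{equation}\label{eq_degree}
e(C\Gamma)=\sum_{j=1}^b\delta_j\,v_j(C).
\end{equation}

The following lemma is the main step.
We write $f^\bk=f_1^{k_1}\cdots f_{d-1}^{k_{d-1}}$, and $\bar g$ for the image in $\Gamma$ of $g\in R'$.

\begin{lemma}\label{lem_taylor}
Let $C\subset R$ be an $\mm$-primary ideal and $q\in\NN$.
Suppose that elements $g_\bk\in R'$, indexed by $\bk\in\NN^{d-1}$ with $|\bk|=q$, satisfy
$$
\sum_{|\bk|=q}g_\bk f^\bk\;\in\;CR'+\ff^{\,q+1}.
$$
Then $v_j(\bar g_\bk)\ge v_j(C)-\sum_ik_i\,v_j(A_i)$ for all $j$ and $\bk$.
\end{lemma}
\begin{proof}
Fix $j$, and write $v=v_j$ and $W=W_j$.
After reordering generators we may assume that $a_i:=a_{i,1}$ satisfies $v(a_i)=v(A_i)$.
Set
$$
y_i:=\frac{f_i}{a_i}=X_{i,1}+\sum_{h\ge2}\frac{a_{i,h}}{a_i}X_{i,h}.
$$
Let $X'$ be the set of variables $X_{i,h}$ with $h\ge2$, and let $F=K(X')$.
Then $K[X]=K[X',y]$, and Lemma \ref{lem_curve}(i) gives
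$$
R'\;\subset\;R'_\pp=F[y]_{(y)}\;\subset\;F[[y_1,\ldots,y_{d-1}]].
$$
Taking constant terms identifies $F$ with the fraction field of $\Gamma$, and on $R'$ it is the map $g\mapsto\bar g$.
In this way we regard $W$ as a subring of $F$.

We claim that $R'\subseteq W[[y]]$.
Indeed, $W$ contains $R$, the variables $X'$, and the quotients $a_{i,h}/a_i$.
Hence $R[X]\subseteq W[y]$.
The constant term of an element of $R[X]\setminus\mm R[X]$ is a unit of $\Gamma$, so that element is invertible in $W[[y]]$.
This proves the claim.

Elements of $R$ are constant power series.
By the claim, every coefficient of an element of $CR'$ has value at least $v(C)$.
Elements of $\ff^{\,q+1}$ have no terms of degree $q$.
Finally, for $|\bk|=q$ the coefficient of $y^\bk$ in the given sum is $\bar g_\bk\,a_1^{k_1}\cdots a_{d-1}^{k_{d-1}}$.
Thus this coefficient has value at least $v(C)$, as required.
\end{proof}

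We can now prove the lower bound, for arbitrary rings.

\begin{theorem}\label{thm_key}
Assume Setup \ref{setup}, and fix $\mm$-primary ideals $A_1,\ldots,A_{d-1}$.
There are valuations $v_1,\ldots,v_b$ on $R$ and positive integers $\delta_1,\ldots,\delta_b$ such that, for every $\mm$-primary ideal $C$,
\begin{enumerate}[\rm (i)]
\item $\displaystyle e(A_1,\ldots,A_{d-1},C)=\sum_{j=1}^b\delta_j\,v_j(C)$, and
\item $\displaystyle e(C)\;\ge\;\sum_{j=1}^b\delta_j\,\frac{v_j(C)^d}{v_j(A_1)\cdots v_j(A_{d-1})}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Remark \ref{rem_basic}(iii), both left-hand sides are the same positive integer combination of the corresponding numbers for the $d$-dimensional domains $\widehat R/\qq$.
So we may assume that we are in Notation \ref{nota_curve}, and we take the $v_j$ and $\delta_j$ defined above.
Part (i) follows from Lemma \ref{lem_curve}(ii) and \eqref{eq_degree}.

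For part (ii), fix $N\ge1$.
For $\bk\in\NN^{d-1}$ set
$$
\beta_{j,\bk}:=\Big(Nv_j(C)-\sum_ik_i\,v_j(A_i)\Big)^+,
\qquad
\bbb_\bk:=\big\{x\in\overline\Gamma\mid v_j(x)\ge\beta_{j,\bk}\text{ for all }j\big\}.
$$
Apply Lemma \ref{lem_taylor} to $C^N$.
It shows that, for each $q$, the rule $\sum g_\bk f^\bk\mapsto(\bar g_\bk)_\bk$ gives a well-defined surjection of $R'$-modules
$$
\frac{\ff^{\,q}+C^NR'}{\ff^{\,q+1}+C^NR'}\;\twoheadrightarrow\;\bigoplus_{|\bk|=q}\frac{\Gamma}{\Gamma\cap\bbb_\bk}.
$$
Summing over $q$, we get
$$
\length(R/C^N)=\length(R'/C^NR')\;\ge\;\sum_{\bk\in\NN^{d-1}}\length\big(\Gamma/(\Gamma\cap\bbb_\bk)\big).
$$
The $\Gamma$-module $\overline\Gamma/\bbb_\bk$ has length $\sum_j\delta_j\beta_{j,\bk}$, and so
$$
\length\big(\Gamma/(\Gamma\cap\bbb_\bk)\big)\;\ge\;\sum_j\delta_j\beta_{j,\bk}-\length(\overline\Gamma/\Gamma).
$$
We use this estimate only for those $\bk$ with some $\beta_{j,\bk}>0$, of which there are $O(N^{d-1})$.
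Since the integrand below is non-increasing in each variable,
$$
\sum_{\bk\in\NN^{d-1}}\beta_{j,\bk}\;\ge\;\int_{\RR_{\ge0}^{d-1}}\Big(Nv_j(C)-\sum_ix_i\,v_j(A_i)\Big)^+dx
\;=\;\frac{N^d}{d!}\cdot\frac{v_j(C)^d}{v_j(A_1)\cdots v_j(A_{d-1})}.
$$
The result follows upon dividing by $N^d/d!$ and letting $N\to\infty$.
\end{proof}

\begin{remark}
Part (i) is a form of the degree formula of Rees \cite{Rees61} and Rees--Sharp \cite{ReesSharp}.
For a single valuation, (ii) is close to the familiar bound $e(C)\ge v(C)^d\operatorname{vol}(v)$ (see \cite{ELS}).
The point of (ii) is that the contributions of all the valuations can be added without loss.
Filtering by powers of the ideal of a complete intersection curve is a classical way of bounding volumes from above in projective geometry, and the proof above is a local version of it.
\end{remark}

We now obtain Theorem \ref{thmB}.

\begin{corollary}\label{cor_sharp}
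Assume Setup \ref{setup}. For $2\le c\le d$ and any list $\mathbf J$ of $d-c$ ideals,
$$
e(A_1,\ldots,A_{c-1},C,\mathbf J)^c\;\le\;e\big(C^{[c]},\mathbf J\big)\prod_{i=1}^{c-1}e(A_1,\ldots,A_{c-1},A_i,\mathbf J).
$$
\end{corollary}
\begin{proof}
By Remark \ref{rem_basic}(iii),(v) we may assume that $c=d$.
H\"older's inequality gives
$$
\Big(\sum_j\delta_jv_j(C)\Big)^d\;\le\;\Big(\sum_j\delta_j\frac{v_j(C)^d}{v_j(A_1)\cdots v_j(A_{d-1})}\Big)\prod_{i=1}^{d-1}\Big(\sum_j\delta_jv_j(A_i)\Big),
$$
and we conclude by Theorem \ref{thm_key}.
\end{proof}

\section{A characterization for the size of mixed multiplicities}\label{sec_main}

In this section we prove Theorem \ref{thmA}.
For the upper bound, we sort the valuations of Theorem \ref{thm_key} by the ratios of their values on $I_1,\ldots,I_p$.
Only polylogarithmically many classes of ratios matter.
The heaviest class is then detected by a single ideal of the form $I_1^{t_1}+\cdots+I_p^{t_p}$.

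\begin{theorem}\label{thm_convex}
Assume Setup \ref{setup}.
If $\bn=\sum_k\lambda_k\bm_k$ is a convex combination in $\Delta$, then $\Lambda_\bn\ge1$ and
$$
e_\bn\;\le\;6\,\big(3d\log(2d\Lambda_\bn)\big)^{d-1}\prod_ke_{\bm_k}^{\lambda_k}.
$$
\end{theorem}
\begin{proof}
We may assume that all $\lambda_k$ are positive.
If $n_i=0$, then the $i$-th entry of every $\bm_k$ vanishes and we can discard $I_i$.
So we assume that $n_i\ge1$ for all $i$; in particular $p\le d$.

Let $A_1,\ldots,A_{d-1}$ be the list $I_1^{[n_1]},\ldots,I_p^{[n_p]}$ with one copy of $I_p$ removed.
Take $v_j$ and $\delta_j$ from Theorem \ref{thm_key}, and set
$$
\mu_j:=\frac{\delta_j}{v_j(A_1)\cdots v_j(A_{d-1})},\qquad \ell_j:=\big(v_j(I_1),\ldots,v_j(I_p)\big).
$$
The theorem says that
\begin{equation}\label{eq_moments}
e_\bn=\sum_j\mu_j\,\ell_j^{\,\bn}\qquad\text{and}\qquad e(C)\ge\sum_j\mu_j\,v_j(C)^d\quad\text{for all }C.
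\end{equation}
Let $\bt\in\ZZ_{>0}^p$ and $C=I_1^{t_1}+\cdots+I_p^{t_p}$.
By Remark \ref{rem_basic}(i),(ii) we have $\bt^\bm e_\bm\ge e(C)$ for every $\bm\in\Delta$, and hence
\begin{equation}\label{eq_test}
\bt^\bm\,e_\bm\;\ge\;\sum_j\mu_j\,\min_i\,(t_i\,\ell_{j,i})^d.
\end{equation}
Both sides are continuous and homogeneous of degree $d$ in $\bt$, so \eqref{eq_test} holds for all $\bt\in\RR_{>0}^p$.

\smallskip
\emph{Step 1: we discard the extreme ratios.}
Write $\Lambda=\Lambda_\bn$ and $u_{j,i}:=\ell_{j,i}/e(I_i)^{1/d}$.
From \eqref{eq_moments}, with $C=I_i$, we obtain
$$
\sum_j\mu_j\,u_j^\bn=\frac1\Lambda\qquad\text{and}\qquad\sum_j\mu_j\,u_{j,i}^d\le1\quad\text{for each }i.
$$
H\"older's inequality now shows that $\Lambda\ge1$.
Call $j$ \emph{balanced} if $\max_iu_{j,i}\le2d\Lambda\,\min_iu_{j,i}$.
Since all $n_i\ge1$, an index $j$ that is not balanced satisfies
$$
u_j^\bn\;\le\;\big(\min_iu_{j,i}\big)\big(\max_iu_{j,i}\big)^{d-1}\;\le\;\frac1{2d\Lambda}\sum_iu_{j,i}^d .
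$$
These indices therefore contribute at most $p/(2d\Lambda)\le1/(2\Lambda)$ to $\sum_j\mu_ju_j^\bn$.
In other words,
$$
\sum_{j\text{ balanced}}\mu_j\,\ell_j^{\,\bn}\;\ge\;\frac{e_\bn}2 .
$$

\smallskip
\emph{Step 2: we choose a heavy class of ratios.}
Let $L=\log(2d\Lambda)>1$.
For balanced $j$, the point $z_j=\big(\log(u_{j,i}/u_{j,p})\big)_{1\le i<p}$ lies in $[-L,L]^{p-1}$.
This box is covered by $\lceil2dL\rceil^{p-1}\le(3dL)^{d-1}$ cubes of side $1/d$.
So there is a set $\Sigma$ of indices such that the points $z_j$ with $j\in\Sigma$ lie in one of these cubes and
$$
\sum_{j\in\Sigma}\mu_j\,\ell_j^{\,\bn}\;\ge\;\frac{e_\bn}{2\,(3dL)^{d-1}} .
$$
Let $(\zeta_1,\ldots,\zeta_{p-1})$ be the center of that cube, let $\zeta_p=0$, and put $t_i=\exp(-\zeta_i)\,e(I_i)^{-1/d}$.
For $j\in\Sigma$, all the numbers $\log(t_i\ell_{j,i})$ lie within $1/(2d)$ of $\log u_{j,p}$.
Thus
$$
\min_i\,(t_i\ell_{j,i})^d\;\ge\;\exp(-1)\,\max_i\,(t_i\ell_{j,i})^d\;\ge\;\tfrac13\,\bt^\bn\,\ell_j^{\,\bn}.
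$$
Substituting in \eqref{eq_test}, we get
$$
\bt^\bm\,e_\bm\;\ge\;\frac{\bt^\bn\,e_\bn}{6\,(3dL)^{d-1}}\qquad\text{for all }\bm\in\Delta.
$$
Take $\bm=\bm_k$, raise to the power $\lambda_k$, and multiply over $k$.
The powers of $\bt$ cancel, and the result follows.
\end{proof}

For the converse we use the following construction.

\begin{proposition}\label{prop_realize}
Let $\kk$ be an infinite field and $R=\kk[[x_1,\ldots,x_d]]$.
Let $\ell_0\in\ZZ_{>0}^p$, $\ell_1,\ldots,\ell_r\in\NN^p$ and $\lambda_0,\ldots,\lambda_r\in\QQ_{>0}$.
Then there are $\mm$-primary ideals $I_1,\ldots,I_p$ and a rational number $\kappa>0$ such that
$$
e_\bn=\kappa\sum_{k=0}^r\lambda_k\,\ell_k^{\,\bn}\qquad\text{for all }\bn\in\Delta.
$$
\end{proposition}
\begin{proof}
We may assume that $\lambda_0=1$.
Choose a positive integer $T$ such that $T\ell_0\ge\ell_1+\cdots+\ell_r$ entrywise and all $N_k:=T^d\lambda_k+1$ are integers.
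Choose distinct hyperplanes $U_1,\ldots,U_r$ in the space of linear forms, and let $J_k=(U_k)+\mm^{N_k}$.
Then $e(J_k)=N_k$.

Consider a list of $d$ ideals from $\{\mm,J_1,\ldots,J_r\}$ that is not of the form $J_k^{[d]}$.
We claim that its mixed multiplicity is $1$.
Each ideal in the list contains at least $d-1$ independent linear forms.
After reordering, the linear forms in the last two ideals span all linear forms.
Pick independent linear forms from the first $d-2$ ideals.
Modulo these, the linear forms of the last two ideals give two nonzero subspaces that span a plane.
So the choice extends to a basis, with one form from each ideal, and the claim follows from Remark \ref{rem_basic}(i),(iv).

Now set
$$
I_i:=\mm^{T\ell_{0,i}-\ell_{1,i}-\cdots-\ell_{r,i}}\,J_1^{\ell_{1,i}}\cdots J_r^{\ell_{r,i}}.
$$
The exponents add up to $T\ell_{0,i}>0$, so $I_i$ is $\mm$-primary.
By additivity,
$$
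e_\bn=(T\ell_0)^\bn+\sum_{k=1}^r(N_k-1)\,\ell_k^{\,\bn}=T^d\sum_{k=0}^r\lambda_k\,\ell_k^{\,\bn},
$$
and we take $\kappa=T^d$.
\end{proof}

\begin{corollary}\label{cor_converse}
Let $\kk$ be an infinite field and $\varphi:\Delta\to\RR$ be convex.
There are $\mm$-primary ideals $I_1,\ldots,I_p\subset\kk[[x_1,\ldots,x_d]]$ and $c\in\RR$ such that
$0\le\log e_\bn-c-\varphi(\bn)\le\log(2|\Delta|)$ for all $\bn\in\Delta$.
\end{corollary}
\begin{proof}
For each $\bm\in\Delta$, convexity provides $\ell_\bm\in\RR_{>0}^p$ with $\ell_\bm^{\,\bn}\le\exp\varphi(\bn)$ for all $\bn$, and with equality at $\bn=\bm$.
Increase the entries of each $\ell_\bm$ slightly to make them rational.
Then
$$
\exp\varphi(\bn)\;\le\;\sum_{\bm\in\Delta}\ell_\bm^{\,\bn}\;\le\;2|\Delta|\exp\varphi(\bn).
$$
After clearing denominators, Proposition \ref{prop_realize} applies to the middle term.
\end{proof}

\begin{corollary}\label{cor_trop}
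A function $\varphi:\Delta\to\RR$ is a logarithmic limit of mixed multiplicities if and only if it is convex.
\end{corollary}
\begin{proof}
If $\varphi$ is convex, apply Corollary \ref{cor_converse} to $s\varphi$ for $s=1,2,\ldots$.
Conversely, let $\varphi$ be a limit as in Definition \ref{def_limit}.
The number $\Lambda_\bn$ does not change when all mixed multiplicities are rescaled by a common factor, so $\log\Lambda_\bn^{(s)}=O(T_s)$.
For a convex combination $\bn=\sum_k\lambda_k\bm_k$, Theorem \ref{thm_convex} gives
$$
\log e^{(s)}_\bn-c_s\;\le\;\sum_k\lambda_k\big(\log e^{(s)}_{\bm_k}-c_s\big)+O(\log T_s).
$$
Dividing by $T_s$ and passing to the limit shows that $\varphi$ is convex.
\end{proof}

This completes the proof of Theorem \ref{thmA}.
We next show that its logarithmic factor is necessary.

\begin{proposition}\label{prop_log}
Let $d=p=2h\ge4$, and let $\bn=(1,\ldots,1)$, which is the midpoint of $\bm'=(2,0,\ldots,2,0)$ and $\bm''=(0,2,\ldots,0,2)$.
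For each integer $L\ge1$ there are $\mm$-primary monomial ideals $I_1,\ldots,I_d\subset\kk[[x_1,\ldots,x_d]]$ with $\log\Lambda_\bn=O(L)$ and
$$
e_\bn\;\ge\;\frac{(2L+1)^{h-1}}{h\,3^h}\;\sqrt{e_{\bm'}\,e_{\bm''}} .
$$
\end{proposition}
\begin{proof}
Read indices modulo $d$, let $M=4^{(d+1)L}$, and set
$$
\aaa_{i,r}:=\big(x_i^{2^{L+r}},\,x_{i+1}^{2^{L-r}}\big)+\mm^M,\qquad I_i:=\prod_{r=-L}^L\aaa_{i,r}.
$$
Since $I_i\supseteq\mm^{M(2L+1)}$, we have $\Lambda_\bn\le(M(2L+1))^d$, and so $\log\Lambda_\bn=O(L)$.

Expand $e_{\bm'}$ by additivity.
Each term involves one pair $\aaa_{i,r},\aaa_{i,r'}$ for every odd $i$.
From such a pair, take the power of $x_i$ in the ideal with the smaller second index, and the power of $x_{i+1}$ in the other one.
The product of the two exponents is $4^L2^{-|r-r'|}$.
By Remark \ref{rem_basic}(iv),
$$
e_{\bm'}\;\le\;\Big(\sum_{r,r'}4^L\,2^{-|r-r'|}\Big)^h\;\le\;3^h(2L+1)^h\,2^{dL}.
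$$
The same bound holds for $e_{\bm''}$.

On the other hand, $e_\bn$ is the sum of all the numbers $e(\aaa_{1,r_1},\ldots,\aaa_{d,r_d})$.
Suppose that $r_1+\cdots+r_d=0$.
Then there are positive rational weights with $w_{i+1}=4^{r_i}w_i$ for all $i$ modulo $d$.
Their ratios are at most $4^{dL}$, so the choice of $M$ gives $w(\aaa_{i,r_i})=2^{L+r_i}w_i$.
By Lemma \ref{lem_weight}, the corresponding term is at least $2^{dL}$.

The number of tuples with sum zero equals the number of pairs of $h$-tuples with equal sums.
These sums take $2hL+1$ values, so by the Cauchy--Schwarz inequality there are at least $(2L+1)^d/(2hL+1)\ge(2L+1)^{d-1}/h$ such pairs.
Hence $e_\bn\ge(2L+1)^{d-1}2^{dL}/h$, and the result follows.
\end{proof}

\section{Completely positive matrices}\label{sec_cp}

In this section we prove Theorem \ref{thmC}.
The usual geometric proof of \eqref{eq_TRS} uses that the intersection matrix of a resolution is negative definite.
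We also use the signs of its entries, through the following classical fact from linear algebra.

\begin{lemma}\label{lem_stieltjes}
Let $G$ be a positive definite rational $s\times s$ matrix whose off-diagonal entries are nonpositive.
Then $G^{-1}=\sum_{k=1}^s\sigma_k^{-1}u_ku_k^{\mathsf T}$ with $\sigma_k\in\QQ_{>0}$, $u_k\in\QQ_{\ge0}^s$ and $Gu_s=\sigma_s\ee_s$.
\end{lemma}
\begin{proof}
We argue by induction on $s$, the case $s=1$ being clear.
Write
$$
G=\begin{pmatrix}G_0&-c\\-c^{\mathsf T}&\gamma\end{pmatrix},\qquad
u_s:=\begin{pmatrix}G_0^{-1}c\\1\end{pmatrix},\qquad
\sigma_s:=\gamma-c^{\mathsf T}G_0^{-1}c>0.
$$
The vector $c$ has nonnegative entries, and so does $G_0^{-1}$ by induction.
Hence $u_s\ge0$.
We have $Gu_s=\sigma_s\ee_s$, and block inversion gives
$G^{-1}=\left(\begin{smallmatrix}G_0^{-1}&0\\0&0\end{smallmatrix}\right)+\sigma_s^{-1}u_su_s^{\mathsf T}$.
\end{proof}

\begin{theorem}\label{thm_cp}
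Fix $d\ge2$. For a symmetric rational $p\times p$ matrix $B$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item A positive multiple of $B$ equals $\big(e(I_i,I_j,\mathbf J)\big)_{i,j}$, for ideals $I_1,\ldots,I_p$ and a list $\mathbf J$ of $d-2$ ideals in a Noetherian local ring of dimension $d$.
\item $B=\sum_{k=0}^r\lambda_k\,\ell_k\ell_k^{\mathsf T}$ with $\lambda_k\in\QQ_{>0}$ and $\ell_k\in\NN^p$, where $\ell_0$ has no zero entry.
\end{enumerate}
In particular, $\MM^2_p$ is the cone of completely positive matrices.
\end{theorem}
\begin{proof}
(b) $\Rightarrow$ (a).
Append an entry $1$ to each $\ell_k$ and apply Proposition \ref{prop_realize} to get ideals $I_1,\ldots,I_{p+1}$.
Then take $\mathbf J=I_{p+1}^{[d-2]}$.

(a) $\Rightarrow$ (b).
Condition (b) is preserved by sums and by positive rational multiples.
By Remark \ref{rem_basic}(iii),(v) we may therefore assume that $R$ is a complete domain of dimension two.
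Its normalization is a local ring, finite over $R$, and passing to it divides all multiplicities by the degree of the residue field extension.
So we may assume that $R$ is normal and $B=(e(I_i,I_j))$.

By \cite{Lipman78}, there is a resolution $Y\to\Spec(R)$ with $I_i\OO_Y=\OO_Y(-D_i)$ for effective divisors $D_i$.
Let $E_1,\ldots,E_s$ be the components of the closed fiber.
As $I_i$ is $\mm$-primary, we may view $D_i$ as a vector in $\ZZ_{>0}^s$.
The matrix $G=-(E_a\cdot E_b)$ is positive definite with nonpositive off-diagonal entries, and
$$
e(I_i,I_j)=-(D_i\cdot D_j)=D_i^{\mathsf T}GD_j
$$
(see \cite{Lipman69}, \cite{Ramanujam}, \cite{ReesSharp}).
Since $\OO_Y(-D_i)$ is globally generated, the vector $b_i:=GD_i=(-D_i\cdot E_a)_a$ has nonnegative entries.
Lemma \ref{lem_stieltjes} now gives
$$
e(I_i,I_j)=b_i^{\mathsf T}G^{-1}b_j=\sum_{k=1}^s\sigma_k^{-1}\,(u_k^{\mathsf T}b_i)\,(u_k^{\mathsf T}b_j).
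$$
All the numbers $u_k^{\mathsf T}b_i$ are nonnegative and rational, and $u_s^{\mathsf T}b_i=\sigma_s\,\ee_s^{\mathsf T}D_i>0$.
Clearing denominators yields (b).

The last assertion holds because the completely positive cone is closed \cite{BSM} and the matrices in (b) are dense in it.
\end{proof}

\begin{example}
By Theorem \ref{thm_cp}, every quadratic form that is nonnegative on $\RR_{\ge0}^p$ gives an inequality between mixed multiplicities.
Horn's form $(\sum_ix_i)^2-4\sum_ix_ix_{i+1}$, with indices in $\ZZ/5$ (see \cite{HallNewman}), gives
$$
e(I_1I_2I_3I_4I_5)\;\ge\;4\sum_{i\in\ZZ/5}e(I_i,I_{i+1})
$$
in every two-dimensional Noetherian local ring.
The circulant matrix with first row $(5,3,0,0,3)$ is positive definite, but for it the two sides would be $55$ and $60$.
\end{example}

\section{Applications}\label{sec_app}

\subsection{When do the Hodge-type inequalities suffice?}

\begin{theorem}\label{thm_classification}
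Let $d\ge2$. Then $\MM^d_p\subseteq\HH^d_p$, with equality if and only if $p\le2$, or $d=2$ and $p\le4$.
\end{theorem}
\begin{proof}
The inclusion follows from Theorem \ref{thm_cp}, and the case $p=1$ is trivial.

Let $p=2$. Here we use the local analogue of Shephard's construction \cite{Shephard}.
For positive integers $T$ and $a_1\le\cdots\le a_d$, take $I_1=\mm^T$ and $I_2=(x_1^{a_1},\ldots,x_d^{a_d})$ in $\kk[[x_1,\ldots,x_d]]$.
Then
$$
e_{(d-k,k)}=T^{d-k}\,a_1\cdots a_k .
$$
Indeed, ``$\le$'' follows from Remark \ref{rem_basic}(iv), and for $k \ge 1$ ``$\ge$'' follows from Lemma \ref{lem_weight} with $w_j=\max\{1,a_k/a_j\}$.
Up to a multiple, this produces every log-convex sequence of positive rational numbers.
Such sequences are dense in $\HH^d_2$, because $\HH^d_2$ is a convex cone with nonempty interior.

Let $d=2$.
Positive semidefinite $p\times p$ matrices with nonnegative entries are all completely positive if and only if $p\le4$ (see \cite{MaxfieldMinc}, \cite{BSM}).
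So this case follows from Theorem \ref{thm_cp}.

Finally, let $d\ge3$ and $p=3$.
Put $Q(\bn)=2(n_1-n_2)^2-n_3^2$ and $\varepsilon_\bn=2^{Q(\bn)}$.
For $i\neq j$ we have
$$
\frac{\varepsilon_{\bk+\ee_i+\ee_j}}{\sqrt{\varepsilon_{\bk+2\ee_i}\,\varepsilon_{\bk+2\ee_j}}}=2^{-Q(\ee_i-\ee_j)}\le\frac12 .
$$
After rescaling rows and columns, each matrix $(\varepsilon_{\bk+\ee_i+\ee_j})$ is thus diagonally dominant.
Hence $\varepsilon\in\HH^d_3$.
By Corollary \ref{cor_sharp} with $c=3$, every point $e$ of $\MM^d_3$ satisfies
$$
e_{(1,1,d-2)}^3\;\le\;e_{(0,0,d)}\;e_{(2,1,d-3)}\;e_{(1,2,d-3)} .
$$
The three indices on the right differ from $(1,1,d-2)$ by vectors that add up to zero and on which $Q$ takes the values $-4,1,1$.
For $\varepsilon$, the right-hand side is therefore one quarter of the left-hand side, and so $\varepsilon\notin\MM^d_3$.
For $p>3$ the same argument works after replacing $n_3$ by $n_3+\cdots+n_p$ in $Q$, which only repeats rows and columns of the matrices.
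\end{proof}

\subsection{Multidegrees of rational maps}

Let $\kk$ be algebraically closed and $Y$ be a projective variety of dimension $d\ge2$ over $\kk$.
Let $V_i\subseteq H^0(Y,L_i)$, for $1\le i\le p$, be linear systems with finitely many base points.
Suppose that the rational map
$$
\psi:Y\dashrightarrow\PP=\PP^{m_1}_\kk\times_\kk\cdots\times_\kk\PP^{m_p}_\kk
$$
that they define is generically finite, and let $X$ be the closure of its image.
The multidegrees $\deg^\bn_\PP(X)$ fall short of their B\'ezout bounds by the \emph{defects}
$$
\dfc_\bn(\psi):=\big(L_1^{n_1}\cdots L_p^{n_p}\big)-\deg(\psi)\,\deg_\PP^\bn(X).
$$

\begin{proposition}
The function $\dfc(\psi)$ belongs to $\MM^d_p$.
In particular, it satisfies the inequality of Theorem \ref{thmA}{\rm(a)} at every $\bn$ with $\dfc_\bn(\psi)>0$.
Conversely, the mixed multiplicities in Theorem \ref{thmA}{\rm(b)} are the defects of a map with source $Y=\PP^d_\kk$.
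\end{proposition}
\begin{proof}
Let $\bbb_i$ be the base ideal of $V_i$, and let $Z$ be a nonempty finite set of closed points containing all base points.
For $\bt\in\ZZ_{>0}^p$, apply \cite[Proposition 4.4]{Fulton} to the linear system $V_1^{t_1}\cdots V_p^{t_p}$.
It gives
$$
\sum_{\bn\in\Delta}\frac{d!}{n_1!\cdots n_p!}\,\dfc_\bn(\psi)\,\bt^\bn=\sum_{y\in Z}e\big(\bbb_{1,y}^{t_1}\cdots\bbb_{p,y}^{t_p}\big),
$$
where the unit ideal has multiplicity zero.
Let $R\subseteq\prod_{y\in Z}\OO_{Y,y}$ be the subring of tuples whose entries have the same residue in $\kk$.
It is a Noetherian local ring of dimension $d$, and it has finite codimension in the product.
For $T\ge1$, the ideals $I_i=\bigoplus_{y\in Z}\mm_y\bbb_{i,y}^T$ of $R$ are primary to the maximal ideal, and the formula above shows that $T^{-d}e_\bn(I_1,\ldots,I_p)\to\dfc_\bn(\psi)$ as $T\to\infty$.
This proves the first assertion.
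The second follows because the inequality is homogeneous, and is continuous where $e_\bn>0$.

For the converse, regard each $I_i\subset\kk[[x_1,\ldots,x_d]]$ as the ideal of a subscheme of $\PP^d_\kk$ supported at one point.
Take $V_i$ to be the space of all forms of a sufficiently large degree that vanish on it, and apply the same formula.
\end{proof}

The following question describes what remains open.

\begin{question}\label{question}
What is the smallest exponent of the logarithm for which Theorem \ref{thmA}(a) holds, with a constant depending only on $d$?
For even $d\ge4$ it lies between $d/2-1$ and $d-1$.
Is a constant factor enough when $d=3$, and what is the exact shape of $\MM^3_3$?
\end{question}

\end{document}
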